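\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title[Submeasures, stability, and the Banach--Saks property]{Pathological submeasures, stability, and representations on Banach--Saks spaces}
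\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Herer--Christensen and Schneider--Solecki, a group $L^0(\phi,G)$ over a pathological submeasure $\phi$ has no non-trivial representation on a Hilbert space. We determine the groups $G$ for which this remains true on all Banach spaces with the Banach--Saks property: they are exactly the groups without proper open subgroups. For the converse direction we construct a pathological submeasure with a stable metric, over which the $L^0$ group of every non-archimedean group embeds into the isometry group of a Banach--Saks space. We also prove that $\phi$ is pathological if and only if $L^0(\phi,\U(\ell^2))$ has no non-trivial representation on any reflexive space. Finally, we characterize by representations those exhaustive submeasures that are equivalent to measures.
\end{abstract}

\subjclass[2020]{22A25, 28A60, 46B10, 43A60}
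\keywords{Exotic group, submeasure, reflexive representation, Banach--Saks property, stable metric}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the extent to which a pathological submeasure obstructs linear representations on Banach spaces.

A submeasure is \emph{pathological} if the only measure below it is zero. A topological group is \emph{exotic} if all its continuous unitary representations are trivial. Herer and Christensen~\cite{HC} linked the two notions by showing that $L^0(\phi,\R)$ is exotic when $\phi$ is pathological. Schneider and Solecki~\cite[Theorem~5.5]{SS} replaced $\R$ by an arbitrary topological group, and unitary representations by arbitrary weakly continuous representations on Hilbert spaces. Both proofs rest on the spectral theory of commuting unitary operators.

The natural next class is that of reflexive spaces, whose isometric representations have the weakly almost periodic functions as their matrix coefficients; see~\cite{MegBook}. Here exotic groups can behave in opposite ways. The group of increasing homeomorphisms of $[0,1]$ has no non-trivial isometric representation on a reflexive space~\cite{MegH}. In contrast, Glasner and Weiss~\cite{GW} showed that one of the exotic groups of Banaszczyk~\cite{Ban} embeds into the isometry group of a reflexive space. We show that both phenomena occur among $L^0$ groups over pathological submeasures.

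A Banach space is a \emph{Banach--Saks space} if each bounded sequence in it has a subsequence whose Ces\`aro means converge in norm. Uniformly convex spaces have this property~\cite{Kak}, and it implies reflexivity~\cite{NW}. It passes to closed subspaces, to equivalent norms, and to $\ell^2$-sums~\cite{Par}. In particular, it puts no restriction on finite-dimensional subspaces. For this class we obtain an exact answer.

\begin{mainthm}[Theorems~\ref{thm:connected} and~\ref{thm:embedding}]\label{thm:A}
For a topological group $G$, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ has no proper open subgroup.
\item[(ii)] For every pathological submeasure $\phi$, every weakly continuous representation of $L^0(\phi,G)$ on a Banach--Saks space is trivial.
\end{itemize}
\end{mainthm}

Condition~(i) holds for all connected groups, so the theorem covers the groups of Herer and Christensen. For non-archimedean groups, (ii) fails as badly as it can.

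\begin{mainthm}[Theorem~\ref{thm:embedding}]\label{thm:B}
There is a non-zero pathological submeasure $\phi$ such that, for every non-archimedean group $G$, the topological group $L^0(\phi,G)$ embeds into the isometry group of a Banach--Saks space.
\end{mainthm}

Thus the theorem of Schneider and Solecki does not extend to reflexive spaces, even for $G=\Z_2$. It does extend when the target is the unitary group $\U(\ell^2)$ with the strong operator topology.

\begin{mainthm}[Corollary~\ref{cor:unitary}]\label{thm:C}
A submeasure $\phi$ is pathological if and only if every weakly continuous representation of $L^0(\phi,\U(\ell^2))$ on a reflexive space is trivial.
\end{mainthm}

A submeasure is \emph{exhaustive} if it tends to zero along every disjoint sequence. Maharam asked whether each exhaustive submeasure is equivalent to a measure. Kalton and Roberts~\cite{KR} proved this for uniformly exhaustive submeasures, and Talagrand~\cite{Tal} constructed a non-zero exhaustive pathological submeasure. Our methods give the following criteria for a positive answer.

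\begin{mainthm}[Corollary~\ref{cor:maharam}]\label{thm:D}
For an exhaustive submeasure $\phi$, the following are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is equivalent to a measure.
\item[(ii)] $L^0(\phi,\Z_2)$ embeds into the isometry group of a Banach--Saks space.
\item[(iii)] $L^0(\phi,\Sym(\N))$ embeds into the isometry group of a reflexive space.
\end{itemize}
\end{mainthm}

In place of spectral theory we use weak limits of operators, in the spirit of the types of Krivine and Maurey~\cite{KM}. If $G$ has no proper open subgroup, a reflexive representation of $L^0(\phi,G)$ produces exhaustive pathological submeasures. By Talagrand's theorem, this is not yet a contradiction. We then find weak limits that are multiplicative over disjoint sets, and use the Banach--Saks property to show that they are strong limits. The combinatorial method of~\cite{KR} finishes the argument. Theorem~\ref{thm:B} comes from a different observation: every bounded metric is stable up to a factor of~$3$, and a suitable pathological submeasure absorbs this factor.

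We do not know whether Theorem~\ref{thm:A} holds with all reflexive spaces in place of Banach--Saks spaces, even for $G=\R$. In the proof of (i)$\Rightarrow$(ii), only Lemma~\ref{lem:BS} needs more than reflexivity.

Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:exhaustive} and~\ref{sec:types} develop the two main tools, which are applied to Banach--Saks spaces in Section~\ref{sec:BS}. The submeasure of Theorem~\ref{thm:B} is built in Section~\ref{sec:stable}, and Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Section~\ref{sec:reflexive}. Appendix~\ref{app:KR} contains the form of the Kalton--Roberts argument that we need.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$. Banach spaces are real, and complex spaces are regarded as real ones. A \emph{representation} of a topological group on $E$ is a homomorphism into $\GL(E)$ that is continuous for the weak operator topology. The group $\Iso(E)$ of surjective linear isometries carries the strong operator topology. The set $\mathcal B(E)$ of operators of norm at most~$1$ carries the weak operator topology. Multiplication on $\mathcal B(E)$ is separately continuous, and $\mathcal B(E)$ is compact if $E$ is reflexive.

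\section{$L^0$ groups and their representations}\label{sec:prelim}

Throughout, $\A$ is an algebra of subsets of a set $X$. By Stone's theorem, this covers all Boolean algebras. A \emph{submeasure} is a monotone subadditive function $\phi\colon\A\to\R$ with $\phi(\emptyset)=0$, and a \emph{measure} is a finitely additive submeasure. A submeasure $\psi$ is \emph{$\phi$-continuous} if $\phi(A_n)\to0$ implies $\psi(A_n)\to0$. Two submeasures are \emph{equivalent} if each is continuous with respect to the other. We call $\phi$ \emph{diffuse} if $X$ has finite partitions into sets of arbitrarily small submeasure.

\begin{fact}[\cite{Chr}; see {\cite[Proposition~A.8]{SS}}]\label{fact:cover}
A submeasure $\phi$ is pathological if and only if, for each $\epsilon>0$, there are $p\ge1$ and $C_1,\dots,C_p\in\A$ with $\phi(C_i)\le\epsilon$ such that each point of $X$ lies in $C_i$ for at least $(1-\epsilon)p$ indices $i$.
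\end{fact}

Consequently, if $\phi$ is pathological, then so are all $\phi$-continuous submeasures, the restriction of $\phi$ to the subsets of any $B\in\A$, and the restriction of $\phi$ to a suitable countable subalgebra. Pathological submeasures are diffuse~\cite[Corollary~A.7]{SS}.

For a topological group $G$, let $S(\phi,G)$ be the group of $\A$-measurable maps $X\to G$ with finite range. A basis at its identity is given by the sets
\[
\{f \mid \phi(\{x \mid f(x)\notin U\})\le\epsilon\},
\]
where $U$ is an identity neighborhood in $G$ and $\epsilon>0$. As in~\cite{SS}, $L^0(\phi,G)$ is the Hausdorff Ra\u{\i}kov completion of $S(\phi,G)$. By density, a representation of $L^0(\phi,G)$ is trivial once it is trivial on $S(\phi,G)$.

We identify elements of $G$ with constant maps. For $f\in S(\phi,G)$ and $C\in\A$, let $f|_C$ agree with $f$ on $C$ and equal $e$ elsewhere. Put
\[
\Gamma(C)=\{f\in S(\phi,G)\mid f=f|_C\}.
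\]
These subgroups commute for disjoint sets. Any given identity neighborhood contains $\Gamma(C)$ when $\phi(C)$ is small enough.

The next lemma is well known. Part~(i) is due to Megrelishvili~\cite{MegOp}.

\begin{lem}\label{lem:fragment}
Let $E$ be reflexive.
\begin{itemize}
\item[(i)] If $T_\alpha\in\Iso(E)$ and $T_\alpha\xi\to\xi$ weakly, then $T_\alpha\xi\to\xi$ in norm. Hence the weak and strong operator topologies agree on $\Iso(E)$.
\item[(ii)] Countably many weakly continuous maps from a non-empty compact Hausdorff space to $E$ have a common point of norm continuity.
\end{itemize}
\end{lem}

\begin{proof}
Each non-empty bounded subset of $E$ has non-empty relatively weakly open subsets of arbitrarily small diameter~\cite{Nam}. For~(i), take such a subset of the orbit $\Iso(E)\xi$ and move it by an isometry so that it contains $\xi$. For~(ii), the same fact shows that, for each of the maps and each $\epsilon>0$, the open sets whose image has diameter at most $\epsilon$ have dense union. Now apply Baire's theorem.
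\end{proof}

\begin{lem}\label{lem:isometric}
Let $\phi$ be diffuse and let $\pi$ be a representation of $S(\phi,G)$ on a reflexive space. Then $\pi$ is isometric for an equivalent norm, and strongly continuous.
\end{lem}

\begin{proof}
If $f_n\in\Gamma(C_n)$ and $\phi(C_n)\to0$, then $\pi(f_n)\to1$ weakly, so $\sup_n\|\pi(f_n)\|<\infty$. Thus $\pi$ is bounded on $\Gamma(C)$ whenever $\phi(C)$ is small enough. As $S(\phi,G)$ is a product of finitely many such subgroups, $\pi$ is bounded. Use the norm $\sup_f\|\pi(f)\xi\|$ and Lemma~\ref{lem:fragment}(i).
\end{proof}

\begin{lem}\label{lem:zero}
Let $\phi$ be diffuse and let $\pi$ be an isometric representation of $S(\phi,G)$ on a reflexive space $E$. There are projections $P_C$, for $C\in\A$, and a net $(a_\alpha)$ in $S(\phi,G)$ such that, for all $C\in\A$,
\begin{itemize}
\item[(i)] $\pi(a_\alpha|_C)\to P_C$ and $\pi(a_\alpha^{-1}|_C)\to P_C$ weakly,
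\item[(ii)] $\pi(f)P_C=P_C\pi(f)=P_C$ for all $f\in\Gamma(C)$,
\item[(iii)] $P_{C\cup D}=P_CP_D$ for all $D\in\A$ disjoint from $C$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W$ be the closure of the range of the continuous homomorphism
\[
\iota\colon S(\phi,G)\to(\mathcal B(E)\times\mathcal B(E^*))^{\A},\qquad a\mapsto\big(\pi(a|_C),\pi(a^{-1}|_C)^*\big)_{C\in\A}.
\]
Then $W$ is a compact semitopological semigroup with a dense subgroup. By the theorems of Ryll-Nardzewski and de Leeuw--Glicksberg, its minimal ideal is a compact topological group whose identity $z$ is central in $W$; see~\cite[Chapter~4]{BJM}.

Since $\phi$ is diffuse, $S(\phi,G)$ is generated by the subgroups lying in any given identity neighborhood. So it has no non-trivial continuous homomorphism into any $\U(n)$, and hence none into a compact group. Applied to $a\mapsto z\iota(a)$, this gives $z\iota(a)=\iota(a)z=z$ for all $a$.

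Write $z=(t_C,s_C^*)_C$. Both $t_C$ and $s_C$ are zero elements of the semigroup $\overline{\pi(\Gamma(C))}\subseteq\mathcal B(E)$. A semigroup has at most one zero, so $t_C=s_C$, and we call this operator $P_C$. For disjoint $C$ and $D$, the product $P_CP_D$ is a zero of $\overline{\pi(\Gamma(C\cup D))}$, which gives~(iii). Any net with $\iota(a_\alpha)\to z$ satisfies~(i).
\end{proof}

\section{Exhaustivity}\label{sec:exhaustive}

Let $\pi$ be an isometric representation of $S(\phi,G)$ on a reflexive space $E$. For $\xi\in E$ and $e\in Q\subseteq G$, put
\[
\psi_{\xi,Q}(A)=\sup\{\|\pi(f)\xi-\xi\| \mid f\in\Gamma(A),\ f(X)\subseteq Q\}\qquad(A\in\A).
\]
This is a submeasure, because $f=f|_A\,f|_{B\setminus A}$ for $f\in\Gamma(A\cup B)$. It is $\phi$-continuous, and therefore pathological whenever $\phi$ is.

The following lemma is related to the failure of reflexive representability for the additive group of $c_0$; compare~\cite{Ray,FG,BBF}.

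\begin{lem}\label{lem:exhaustive}
If $G$ has no proper open subgroup and $Q$ is finite, then $\psi_{\xi,Q}$ is exhaustive.
\end{lem}

\begin{proof}
Let $(A_n)$ be a disjoint sequence, let $f_n\in\Gamma(A_n)$ be $Q$-valued, and let $\mathcal U$ be a free ultrafilter on $\N$. Fix $\epsilon>0$. It suffices to show that $\lim_{\mathcal U}\|\pi(f_n)\xi-\xi\|\le2\epsilon$.

Choose a symmetric identity neighborhood $U$ in $G$ such that $\|\pi(f)\xi-\xi\|\le\epsilon$ for all $U$-valued $f$. Since $U$ generates $G$, we have $Q\subseteq U^k$ for some $k$. Write $f_n=u_{n,1}\cdots u_{n,k}$ with $U$-valued $u_{n,l}\in\Gamma(A_n)$, and let $\sigma_l=\lim_{\mathcal U}\pi(u_{n,l})$ in $\mathcal B(E)$.

The operators $\sigma_1,\dots,\sigma_k$ commute, since the sets $A_n$ are disjoint. Any product $\sigma_{l_1}\cdots\sigma_{l_r}$ is an iterated weak limit of operators $\pi(u_{n_1,l_1}\cdots u_{n_r,l_r})$ with $n_1<\dots<n_r$. The maps occurring here are $U$-valued, so the product moves $\xi$ by at most $\epsilon$. The Markov--Kakutani theorem, applied to the closed convex hull of all vectors $\sigma_{l_1}\cdots\sigma_{l_r}\xi$, gives a vector $\zeta$ with $\|\zeta-\xi\|\le\epsilon$ that is fixed by all $\sigma_l$.

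Along $\mathcal U$ we have $\pi(u_{n,l})\zeta\to\zeta$ weakly, hence in norm by Lemma~\ref{lem:fragment}(i). Thus $\pi(f_n)\zeta\to\zeta$ in norm along $\mathcal U$, and the estimate follows.
\end{proof}

\begin{definition}
A function $\theta\colon\A\to\R$ has the \emph{removal property} if, for all $B\in\A$ and $\epsilon>0$, there is $N\ge1$ such that any pairwise disjoint $A_1,\dots,A_N\in\A$ contained in $B$ satisfy
\[
\theta(B\setminus A_i)\ge\theta(B)-\epsilon\quad\text{for some } i\in[N].
\]
\end{definition}

\begin{lem}\label{lem:removal}
Let $\psi$ be an exhaustive pathological submeasure. If $\theta\le\psi$ has the removal property, then $\theta(X)\le0$.
\end{lem}

\begin{proof}
Suppose that $\theta(X)>c>0$. Let $B\in\A$ satisfy $\theta(B)>c$. Then $\psi(B)>c$, so by Corollary~\ref{cor:KR} the set $B$ contains arbitrarily large finite disjoint families of sets $A$ with $\psi(A)\ge c/4$. By the removal property, one such $A$ satisfies $\theta(B\setminus A)>c$. Iterating this from $B=X$, we obtain an infinite disjoint sequence of sets of submeasure at least $c/4$. This contradicts exhaustivity.
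\end{proof}

\section{Multiplicative types}\label{sec:types}

In this section, $\A$ is countable, $\pi$ is an isometric representation of $S(\phi,G)$ on a separable reflexive space $E$, and $Q\subseteq G$ is finite. The space $\mathcal B(E)^{Q\times\A}$ is then compact and metrizable. For $D\in\A$, define a point $\tp(D)$ of this space by
\[
\tp(D)(u,C)=\pi(u|_{D\cap C})\qquad(u\in Q,\ C\in\A).
\]
Let $\mathcal T$ be the closure of $\{\tp(D)\mid D\in\A\}$. Its elements are called \emph{types}. Each $\tau(u,C)$ lies in the weak closure of $\pi(\Gamma(C))$. So $\tau(u,\emptyset)=1$, and entries of types at disjoint sets commute.

\begin{definition}
Let $\mathcal D_N\subseteq\mathcal T^N$ be the closure of the set of tuples $(\tp(D_i))_{i\in[N]}$ with $D_1,\dots,D_N$ pairwise disjoint. Let $\mathcal P\subseteq\mathcal D_3$ be the closure of the set of those triples for which, moreover, $D_1\cup D_2\cup D_3=X$. A type $\tau$ is
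\begin{itemize}
\item[---] \emph{repeatable} if $(\tau,\dots,\tau)\in\mathcal D_N$ for every $N$,
\item[---] \emph{multiplicative} if $\tau(u,C\cup C')=\tau(u,C)\tau(u,C')$ for all $u\in Q$ and all disjoint $C,C'\in\A$.
\end{itemize}
\end{definition}

For $B\in\A$, we glue two types along $B$ by setting
\[
(\tau*_B\tau')(u,C)=\tau(u,C\cap B)\,\tau'(u,C\setminus B).
\]
We apply $*_B$ to tuples coordinatewise, and call a set \emph{decomposable} if it is closed under all the operations $*_B$. Since $*_B$ is separately continuous, the closure of a set closed under $*_B$ is again closed under $*_B$. We also have
\[
\tp(D)*_B\tp(D')=\tp\big((D\cap B)\cup(D'\setminus B)\big).
\]
It follows that $\mathcal T$, $\mathcal D_N$, $\mathcal P$, and the set $\mathcal R$ of repeatable types are closed and decomposable.

\begin{lem}\label{lem:multiplicative}
Every non-empty closed decomposable set $K\subseteq\mathcal T^3$ contains a triple of multiplicative types.
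\end{lem}

\begin{proof}
By compactness and Zorn's lemma, we may assume that $K$ is minimal among such sets. For a finite subalgebra $\mathcal F$ of $\A$ with atoms $Z_1,\dots,Z_r$, let $K_{\mathcal F}$ consist of the triples in $K$ whose coordinates $\tau$ all satisfy
\begin{equation}\label{eq:factor}
\tau(u,C)=\prod\nolimits_{j=1}^r\tau(u,C\cap Z_j)\qquad(u\in Q,\ C\in\A).
\end{equation}
This set is non-empty, as it contains $\kappa*_{Z_1}(\kappa*_{Z_2}(\cdots(\kappa*_{Z_{r-1}}\kappa)))$ for each $\kappa\in K$. It decreases as $\mathcal F$ grows, and it is closed under $*_B$ for $B\in\mathcal F$. Hence $\bigcap_{\mathcal F}\overline{K_{\mathcal F}}$ is non-empty, closed, and decomposable. By minimality, each $K_{\mathcal F}$ is dense in $K$.

Apply Lemma~\ref{lem:fragment}(ii) to the maps $(\tau_1,\tau_2,\tau_3)\mapsto\tau_l(u,C)\zeta$ on $K$, with $\zeta$ in a countable dense subset of $E$. We obtain $\kappa\in K$ such that, for every sequence in $K$ converging to $\kappa$, all entries converge strongly. Multiplication of contractions is jointly strongly continuous. Approximating $\kappa$ from $K_{\mathcal F}$, we see that its coordinates satisfy~\eqref{eq:factor}. Since $\mathcal F$ is arbitrary, they are multiplicative.
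\end{proof}

\begin{prop}\label{prop:types}
If $\phi$ is pathological, then $\mathcal P$ contains a triple of types that are both repeatable and multiplicative.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:multiplicative}, it suffices to show that $\mathcal P\cap\mathcal R^3\ne\emptyset$. Fix a compatible metric on $\mathcal T$. Given $n$, partition $\mathcal T$ into finitely many sets of diameter at most $1/n$, and color each $D\in\A$ by the piece containing $\tp(D)$. Lemma~\ref{lem:KR} provides disjoint sets $D_{n,1},D_{n,2},D_{n,3}$ such that the complement $R_n$ of their union has $\phi(R_n)\le1/n$, and each $D_{n,l}$ is one of $n$ pairwise disjoint sets of the same color.

Pass to a subsequence along which $\tp(D_{n,l})\to\tau_l$ for $l\in[3]$. Each $\tau_l$ is repeatable. Since $\pi(u|_{R_n\cap C})\to1$ strongly for all $u$ and $C$, we also have $\tp(D_{n,3}\cup R_n)\to\tau_3$. So $(\tau_1,\tau_2,\tau_3)\in\mathcal P$.
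\end{proof}

\section{The Banach--Saks property}\label{sec:BS}

The next lemma derives the removal property from the Banach--Saks property. The idea is to place $N$ different group elements on $N$ disjoint sets. The resulting functional then detects all of these elements at once.

\begin{lem}\label{lem:BS}
Let $\pi$ be an isometric representation of $S(\phi,G)$ on a Banach--Saks space $E$. Let $(a_\alpha)$ be a net in $S(\phi,G)$ such that the weak limits
\[
t_C=\lim\nolimits_\alpha\pi(a_\alpha|_C),\qquad s_C=\lim\nolimits_\alpha\pi(a_\alpha^{-1}|_C)
\]
exist for all $C\in\A$. Suppose that $s_{C\cup D}=s_Cs_D$ for disjoint $C,D$. Then, for all $\xi\in E$ and $\xi^*\in E^*$, the function $\theta(C)=\langle\xi-s_Ct_C\xi,\xi^*\rangle$ has the removal property.
\end{lem}

\begin{proof}
We may assume that $\|\xi^*\|\le1$. Write $\omega(T)=\langle T\xi,\xi^*\rangle$. Suppose that the property fails for $B$ and $\epsilon$. Then, for each $N$, there are disjoint $A^N_1,\dots,A^N_N\subseteq B$ with
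\begin{equation}\label{eq:fail}
\omega\big(s_{B\setminus A^N_i}\,t_{B\setminus A^N_i}\big)>\omega(s_Bt_B)+\epsilon\qquad(i\in[N]).
\end{equation}
Let $\A_n$ be the finite algebra generated by $B$ and the sets $A_i^N$ with $N\le n$. Recursively choose members $b_1,b_2,\dots$ of the net so that
\begin{equation}\label{eq:choice}
\big|\omega\big(V(\pi(b_n|_C)-t_C)W\big)\big|\le2^{-n},\qquad
\big|\omega\big(V(\pi(b_n^{-1}|_C)-s_C)W\big)\big|\le2^{-n}
\end{equation}
whenever $C\in\A_n$, and $V,W$ are products of at most $n+1$ operators of the form $s_D$, $t_D$, or $\pi(b_m^{\pm1}|_D)$ with $D\in\A_n$ and $m<n$. There are only finitely many conditions at each step. Put $x_n=\pi(b_n|_B)\xi$.

Consider indices $N\le n_1<\dots<n_N$. Write $A_j=A_j^N$ and $R=B\setminus\bigcup_jA_j$, and define the contraction
\[
T=s_R\prod\nolimits_{j=1}^N\pi\big(b_{n_j}^{-1}|_{A_j}\big).
\]
We claim that
\begin{align}
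\big|\langle Tx_m,\xi^*\rangle-\omega(s_Bt_B)\big|&\le2^{1-N}&&(m>n_N),\label{eq:late}\\
\big|\langle Tx_{n_i},\xi^*\rangle-\omega(s_{B\setminus A_i}t_{B\setminus A_i})\big|&\le2^{1-N}&&(i\in[N]).\label{eq:hit}
\end{align}
Indeed, cancellation on $A_i$ gives
\[
T\pi(b_{n_i}|_B)=s_R\Big(\prod\nolimits_{j\ne i}\pi\big(b_{n_j}^{-1}|_{A_j}\big)\Big)\pi\big(b_{n_i}|_{B\setminus A_i}\big).
\]
In this product, and also in $T\pi(b_m|_B)$ for $m>n_N$, each $b_n$ occurs in at most one factor. Replace these factors by the corresponding operators $s_C$ or $t_C$, one at a time and in decreasing order of $n$. Each replacement is covered by~\eqref{eq:choice}, so the value of $\omega$ changes in total by at most $\sum_{n\ge N}2^{-n}$. By multiplicativity of $s$, the resulting products are $s_{B\setminus A_i}t_{B\setminus A_i}$ and $s_Bt_B$, respectively. This proves the claim.

Now choose $k_1<k_2<\cdots$ such that the means $y_M=\frac1M\sum_{j=1}^Mx_{k_j}$ converge in norm to some $y$. Then
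\[
z_N=\tfrac1N\sum\nolimits_{i=1}^Nx_{k_{N+i}}=2y_{2N}-y_N\longrightarrow y.
\]
Fix $N$, and define $T$ from the indices $n_i=k_{N+i}$. By~\eqref{eq:fail} and~\eqref{eq:hit},
\[
\langle Tz_N,\xi^*\rangle\ge\omega(s_Bt_B)+\epsilon-2^{1-N}.
\]
On the other hand, \eqref{eq:late} gives $\langle Ty,\xi^*\rangle\le\omega(s_Bt_B)+2^{1-N}$. Hence $\|z_N-y\|\ge\epsilon-2^{2-N}$ for all $N$, a contradiction.
\end{proof}

\begin{thm}\label{thm:connected}
Let $\phi$ be pathological and let $G$ have no proper open subgroup. Then all representations of $S(\phi,G)$ and $L^0(\phi,G)$ on Banach--Saks spaces are trivial.
\end{thm}

\begin{proof}
Let $\pi$ be a representation of $S(\phi,G)$ on a Banach--Saks space $E$. By Lemma~\ref{lem:isometric}, we may assume that it is isometric. The elements $g|_B$, with $g\in G$ and $B\in\A$, generate $S(\phi,G)$. Restricting $\phi$ to the subsets of $B$, we see that it suffices to prove $\pi(g)=1$ for constant $g$.

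Fix $g\in G$, $\xi\in E$, and $\epsilon>0$. Choose a symmetric identity neighborhood $U$ in $G$ such that
\begin{equation}\label{eq:U}
\|\pi(f)\xi-\xi\|\le\epsilon\quad\text{for all $U$-valued } f.
\end{equation}
Write $g=u_1\cdots u_k$ with $u_j\in U$, and put $Q=\{e,u_1^{\pm1},\dots,u_k^{\pm1}\}$. By Lemma~\ref{lem:exhaustive}, $\psi_{\zeta,Q}$ is exhaustive for each $\zeta\in E$.

Now replace $\A$ by a countable subalgebra on which $\phi$ is pathological, and $G$ by the subgroup generated by $Q$. Then replace $E$ by the closed span of the orbit of $\xi$. The submeasures $\psi_{\zeta,Q}$ can only decrease, so they remain exhaustive. We are in the setting of Section~\ref{sec:types}, and Proposition~\ref{prop:types} gives a triple $(\tau_1,\tau_2,\tau_3)\in\mathcal P$ of repeatable multiplicative types. Let $\tau$ be one of them.

We claim that $\tau(u,X)\in\Iso(E)$ for each $u\in Q$. Choose sets $D_n$ with $\tp(D_n)\to\tau$. The sequence $(u|_{D_n})$ satisfies the hypotheses of Lemma~\ref{lem:BS}, with $t_C=\tau(u,C)$ and $s_C=\tau(u^{-1},C)$. The operator $s_Ct_C$ is an iterated weak limit of the operators $\pi(u^{-1}|_{D_m\cap C}\;u|_{D_n\cap C})$, and these come from $Q$-valued members of $\Gamma(C)$. Therefore
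\[
\langle\zeta-s_Ct_C\zeta,\zeta^*\rangle\le\psi_{\zeta,Q}(C)\qquad(C\in\A,\ \zeta\in E,\ \|\zeta^*\|\le1).
\]
Lemmas~\ref{lem:BS} and~\ref{lem:removal} give $\langle\zeta-s_Xt_X\zeta,\zeta^*\rangle\le0$ for all such $\zeta$ and $\zeta^*$. That is, $\tau(u^{-1},X)\tau(u,X)=1$. The same holds with $u^{-1}$ in place of $u$. So the contraction $\tau(u,X)$ has a contractive inverse, as claimed.

By the claim and Lemma~\ref{lem:fragment}(i),
\begin{equation}\label{eq:strong}
\tp(D_n)\to\tau\quad\Longrightarrow\quad\pi(u|_{D_n})\to\tau(u,X)\ \text{strongly for all } u\in Q.
\end{equation}
Put $\sigma=\tau(u_1,X)\cdots\tau(u_k,X)$. Since $\tau$ is repeatable, there are disjoint sets $D_{n,1},\dots,D_{n,k}$ with $\tp(D_{n,j})\to\tau$ for each $j$. The maps $u_1|_{D_{n,1}}\cdots u_k|_{D_{n,k}}$ are $U$-valued, and by~\eqref{eq:strong} their images under $\pi$ converge strongly to $\sigma$. Thus $\|\sigma\xi-\xi\|\le\epsilon$ by~\eqref{eq:U}. But~\eqref{eq:strong} also shows that
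\[
\pi(g|_{D_n})=\pi(u_1|_{D_n})\cdots\pi(u_k|_{D_n})\longrightarrow\sigma
\]
strongly whenever $\tp(D_n)\to\tau$. For every such sequence, then, $\lim_n\|\pi(g|_{D_n})\xi-\xi\|\le\epsilon$.

Finally, choose partitions $X=D_n^1\cup D_n^2\cup D_n^3$ with $\tp(D_n^l)\to\tau_l$. Then
\[
\|\pi(g)\xi-\xi\|\le\sum\nolimits_{l=1}^3\lim\nolimits_n\big\|\pi(g|_{D^l_n})\xi-\xi\big\|\le3\epsilon.
\]
As $\xi$ and $\epsilon$ were arbitrary, $\pi(g)=1$.
\end{proof}

For exhaustive submeasures, no assumption on the target is needed.

\begin{thm}\label{thm:exhaustive}
Let $\phi$ be exhaustive and pathological, and let $G$ be any topological group. Then all representations of $S(\phi,G)$ and $L^0(\phi,G)$ on Banach--Saks spaces are trivial.
\end{thm}

\begin{proof}
Let $\pi$ be such a representation of $S(\phi,G)$, made isometric by Lemma~\ref{lem:isometric}. Apply Lemma~\ref{lem:BS} to the net of Lemma~\ref{lem:zero}, for which $s_C=t_C=P_C$. If $\|\xi^*\|\le1$, then $\langle\xi-P_C\xi,\xi^*\rangle\le\psi_{\xi,G}(C)$. The submeasure $\psi_{\xi,G}$ is $\phi$-continuous, hence exhaustive and pathological. Lemma~\ref{lem:removal} now yields $P_X=1$, so $\pi$ is trivial by Lemma~\ref{lem:zero}(ii).
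\end{proof}

\section{A stable pathological submeasure}\label{sec:stable}

Following~\cite{KM}, a bounded pseudometric $d$ on a set $M$ is called \emph{stable} if
\[
\lim_{m\to\mathcal V}\lim_{n\to\mathcal W}d(x_m,y_n)=\lim_{n\to\mathcal W}\lim_{m\to\mathcal V}d(x_m,y_n)
\]
for all sequences $(x_m)$, $(y_n)$ in $M$ and all ultrafilters $\mathcal V,\mathcal W$ on $\N$. Adapting the terminology of~\cite{Ray}, we call $d$ \emph{superstable} if, for every ultrafilter $\mathcal U$ on $\N$, the pseudometric $d^{\mathcal U}(x,y)=\lim_{k\to\mathcal U}d(x(k),y(k))$ on $M^{\N}$ is stable. We begin with an elementary observation.

\begin{lem}\label{lem:three}
Every bounded pseudometric $d$ satisfies
\[
\lim_{m\to\mathcal V}\lim_{n\to\mathcal W}d(x_m,y_n)\le3\lim_{n\to\mathcal W}\lim_{m\to\mathcal V}d(x_m,y_n).
\]
\end{lem}

\begin{proof}
In the inequality $d(x_m,y_n)\le d(x_m,y_{n'})+d(y_{n'},x_{m'})+d(x_{m'},y_n)$, take limits in $m'$, $n$, $m$, $n'$, in this order.
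\end{proof}

Our submeasure is built from a set system that is familiar from other constructions of pathological submeasures, for example~\cite{Maz}. We use a separate copy of it at each vertex of a tree. Let $T_0=\{\emptyset\}$, and for $j\ge1$ put
\[
k_j=2^j|T_{j-1}|,\qquad X_j=\{I\subseteq[3k_j] \mid |I|=k_j\},\qquad T_j=X_1\times\dots\times X_j.
\]
Let $\A$ be the algebra of clopen subsets of $X=\prod_{j\ge1}X_j$. For $v\in T_j$, let $X[v]$ be the set of points extending $v$. A \emph{label} is a pair $(v,i)$ with $v\in T_{j-1}$ and $i\in[3k_j]$ for some $j\ge1$. It has \emph{weight} $1/k_j$, and it \emph{covers} the set
\[
C(v,i)=\{x\in X[v] \mid i\notin x_j\}.
\]
For a finite set $L$ of labels, let $w(L)$ be its total weight and $C(L)$ the union of the sets it covers. For $u\in\bigcup_jT_j$ and $A\in\A$, define
\[
\phi_u(A)=\inf\{w(L) \mid A\cap X[u]\subseteq C(L),\ \text{$v$ extends $u$ for all $(v,i)\in L$}\}.
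\]
Here $v=u$ is allowed. For $u\in T_{j-1}$, any $k_j+1$ labels of the form $(u,i)$ cover $X[u]$. So each $\phi_u$ is a submeasure bounded by $2$. Put $\phi=\phi_\emptyset$.

\begin{prop}\label{prop:stable}
The submeasure $\phi$ is pathological, and $\phi(X)\ge1$. For every set $Y$, the pseudometric $d(f,f')=\phi(\{x\mid f(x)\ne f'(x)\})$ on the set of $\A$-measurable maps $X\to Y$ with finite range is superstable.
\end{prop}

\begin{proof}
Suppose that $w(L)\le1$. For each $v\in T_{j-1}$, at most $k_j$ indices $i$ satisfy $(v,i)\in L$. So we can recursively choose $x_j\in X_j$ containing all $i$ with $((x_1,\dots,x_{j-1}),i)\in L$. Then $x\notin C(L)$. Hence $\phi(X)\ge1$.

For $i\in[3k_j]$, let $L_{j,i}=T_{j-1}\times\{i\}$. Then $w(L_{j,i})=2^{-j}$, and each point lies in $C(L_{j,i})$ for exactly two thirds of the indices $i$. A measure $\mu\le\phi$ therefore satisfies $\frac23\mu(X)\le2^{-j}$ for all $j$. So $\phi$ is pathological.

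Fix $j\ge1$. For $t\in[0,\infty)^{T_j}$, put
\[
F_j(t)=\min_L\Big(w(L)+\sum\nolimits_{u\in T_j,\ X[u]\not\subseteq C(L)}t_u\Big),
\]
where $L$ ranges over the sets of labels $(v,i)$ with $v\in T_0\cup\dots\cup T_{j-1}$. The function $F_j$ is continuous and monotone. Each of these labels covers a union of sets $X[u]$ with $u\in T_j$, while every other label covers a subset of a single such $X[u]$. Splitting a cover of $A$ accordingly, we get
\begin{equation}\label{eq:recursion}
\phi(A)=F_j\big((\phi_u(A))_{u\in T_j}\big).
\end{equation}

Next, let $L$ attain the minimum defining $F_j(t)$. Each $X[u]$ with $u\in T_j$ is left uncovered by $L_{j,i}$ for exactly one third of the indices $i$. So, for some $i$, passing from $L$ to $L\cup L_{j,i}$ reduces the sum over the uncovered $u$ to at most a third of its value. This shows that
\begin{equation}\label{eq:absorb}
F_j(3t)\le F_j(t)+2^{-j}.
\end{equation}

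Let $d_u$ be the pseudometric defined from $\phi_u$ in the way $d$ is defined from $\phi$. By~\eqref{eq:recursion} and continuity, $d^{\mathcal U}=F_j((d_u^{\mathcal U})_{u\in T_j})$. Fix two sequences in the domain of $d^{\mathcal U}$ and two ultrafilters. Let $r,r'$ be the two iterated limits for $d^{\mathcal U}$, and let $t_u,t'_u$ be those for $d_u^{\mathcal U}$. Lemma~\ref{lem:three} gives $t\le3t'$, whence
\[
r=F_j(t)\le F_j(3t')\le F_j(t')+2^{-j}=r'+2^{-j}
\]
by~\eqref{eq:absorb}. As $j$ is arbitrary, $r\le r'$. By symmetry, $r=r'$.
\end{proof}

Stable invariant metrics are known to give reflexive representations; see~\cite{BBF}. We need the following variant.

\begin{lem}\label{lem:interpolation}
Let $d$ be a bounded, left-invariant, superstable pseudometric on a group $\Lambda$. There are a Banach--Saks space $E$, a homomorphism $\pi\colon\Lambda\to\Iso(E)$, a vector $\xi$ whose orbit spans a dense subspace of $E$, and $c>0$ such that
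\[
c^{-1}d(a,b)\le\|\pi(a)\xi-\pi(b)\xi\|\le c\,d(a,b)^{1/2}\qquad(a,b\in\Lambda).
\]
\end{lem}

\begin{proof}
Let $\Lambda$ act on $Z=\ell^\infty(\Lambda)$ by left translations, and put $\xi_a=d(a,\cdot)$. Then $b\xi_a=\xi_{ba}$ and $\|\xi_a-\xi_b\|_Z=d(a,b)$. Let $K=\{\pm\xi_a\mid a\in\Lambda\}$.

For a free ultrafilter $\mathcal U$ on $\N$, the ultrapower $Z^{\mathcal U}$ embeds isometrically into $\ell^\infty(\Lambda^{\N})$: the class of $(h_k)$ is sent to the function $x\mapsto\lim_{k\to\mathcal U}h_k(x(k))$. The image of $K^{\mathcal U}$ consists of the functions $\pm d^{\mathcal U}(x,\cdot)$. It is relatively weakly compact, by stability of $d^{\mathcal U}$ and Grothendieck's double limit criterion~\cite{Gro}. In other words, $K$ is relatively super weakly compact.

By a theorem of Tu~\cite{Tu}, the closed convex hull $W$ of such a set is super weakly compact. Hence every sequence in $W$ has a subsequence with norm convergent Ces\`aro means~\cite[Corollary~2.4]{LR}. Let $Z_W$ be the span of $W$, regarded as a Banach space with unit ball $W$. We have shown that the inclusion $Z_W\to Z$ is a Banach--Saks operator. By a theorem of Beauzamy and Heinrich (see~\cite{Bea} and~\cite[\S2]{Hei}), this implies that the real interpolation space $Z'=(Z_W,Z)_{1/2,2}$ is a Banach--Saks space.

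The group $\Lambda$ acts isometrically on both $Z_W$ and $Z$, hence on $Z'$. For some $c_0>0$ and all $h\in Z_W$, we have
\[
c_0^{-1}\|h\|_Z\le\|h\|_{Z'}\le c_0\|h\|_{Z_W}^{1/2}\|h\|_Z^{1/2}.
\]
Since $\|\xi_a-\xi_b\|_{Z_W}\le2$, we can take $\xi=\xi_e$ and let $E$ be the closed span of $K$ in $Z'$.
\end{proof}

\begin{thm}\label{thm:embedding}
Let $\phi$ be the submeasure of Proposition~\ref{prop:stable}, and let $G$ be a topological group.
\begin{itemize}
\item[(i)] If $G$ has a proper open subgroup, then $L^0(\phi,G)$ has a non-trivial isometric representation on a Banach--Saks space.
\item[(ii)] If $G$ is non-archimedean, then $L^0(\phi,G)$ embeds as a topological group into $\Iso(E)$ for a Banach--Saks space $E$.
\end{itemize}
\end{thm}

\begin{proof}
For an open subgroup $H\le G$, put
\[
d_H(f,f')=\phi(\{x\mid f(x)H\ne f'(x)H\})\qquad(f,f'\in S(\phi,G)).
\]
This is a continuous left-invariant pseudometric. It is superstable by Proposition~\ref{prop:stable} with $Y=G/H$. Let $\pi_H$ be given by Lemma~\ref{lem:interpolation}. The upper estimate there shows that the orbit maps of a total set of vectors are continuous, so $\pi_H$ is strongly continuous.

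Let $\pi\colon S(\phi,G)\to\Iso(E)$ be the $\ell^2$-sum of all the $\pi_H$. Then $E$ is a Banach--Saks space~\cite{Par}. Since $\Iso(E)$ is Ra\u{\i}kov complete, $\pi$ extends continuously to $L^0(\phi,G)$; see~\cite[Appendix~B]{SS}.

If $g\in G\setminus H$, then $d_H(g,e)\ge1$, which proves~(i). If $G$ is non-archimedean, then the pseudometrics $d_H$ generate the topology of $S(\phi,G)$. By the lower estimate in Lemma~\ref{lem:interpolation}, $\pi$ then embeds the Hausdorff quotient of $S(\phi,G)$, and hence also its completion.
\end{proof}

\section{Reflexive representations}\label{sec:reflexive}

For the groups $\U(\ell^2)$ and $\Sym(\N)$, with their topologies of pointwise convergence, the removal property follows from reflexivity alone.

\begin{thm}\label{thm:reflexive}
Let $\phi$ be pathological. Suppose that $G=\U(\ell^2)$, or that $G=\Sym(\N)$ and $\phi$ is exhaustive. Then all representations of $S(\phi,G)$ and $L^0(\phi,G)$ on reflexive spaces are trivial.
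\end{thm}

\begin{proof}
Let $\pi$ be a representation of $S(\phi,G)$ on a reflexive space $E$, made isometric by Lemma~\ref{lem:isometric}. In both cases $\psi_{\zeta,Q}$ is exhaustive for all $\zeta\in E$ and finite $Q$: use Lemma~\ref{lem:exhaustive} in the first case and $\phi$-continuity in the second.

Regard $\Sym(\N)$ as the group of permutations of an orthonormal basis $\delta_0,\delta_1,\dots$ of $\ell^2$. For $n\ge1$, let $H_n\le G$ be the pointwise stabilizer of $\delta_0,\dots,\delta_{n-1}$. Let $P_n$ be the projection $P_X$ that Lemma~\ref{lem:zero} provides for the restriction of $\pi$ to $S(\phi,H_n)$. Each identity neighborhood in $S(\phi,G)$ contains $S(\phi,H_n)$ for large $n$, so $P_n\to1$ strongly. It therefore suffices to show that $P_n\xi$ is $\pi$-invariant for all $n$ and $\xi$.

Fix $n$ and $\xi$. For $i\ge0$, let $b_i$ be the permutation that exchanges $\delta_r$ with $\delta_{in+r}$ for each $r<n$ and fixes the other basis vectors. In particular, $b_0=e$. If $i\ne j$, then $b_i^{-1}b_j$ maps $\{\delta_0,\dots,\delta_{n-1}\}$ to a set of basis vectors disjoint from it. Hence
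\begin{equation}\label{eq:coset}
b_i^{-1}b_j\in H_nb_1H_n\qquad(i\ne j).
\end{equation}
Let $\|\xi^*\|\le1$, and put
\[
F(f)=\langle P_n\pi(f)P_n\xi,\xi^*\rangle,\qquad\theta(C)=F(e)-F(b_1|_C).
\]
By Lemma~\ref{lem:zero}(ii), $F(f)$ depends only on the map $x\mapsto H_nf(x)H_n$. Also, $\theta\le\psi_{P_n\xi,\{e,b_1\}}$.

We check that $\theta$ has the removal property. Fix $B\in\A$ and $\epsilon>0$. The vectors $x_i=\pi(b_i|_B)P_n\xi$ have a weakly convergent subsequence. By Mazur's theorem, there are disjoint finite sets $I,J$ of positive integers and convex combinations with
\[
\Big\|\sum\nolimits_{i\in I}\lambda_ix_i-\sum\nolimits_{j\in J}\mu_jx_j\Big\|\le\epsilon.
\]
Let $N=|I|$. Given $N$ disjoint subsets of $B$, index them as $(A_i)_{i\in I}$ and put $f=\prod_{i\in I}b_i|_{A_i}$. The functional $\eta(y)=\langle P_n\pi(f^{-1})y,\xi^*\rangle$ has norm at most $1$. By~\eqref{eq:coset},
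\[
\eta(x_i)=F(b_1|_{B\setminus A_i})\quad(i\in I),\qquad\eta(x_j)=F(b_1|_B)\quad(j\in J).
\]
So some $i\in I$ satisfies $F(b_1|_{B\setminus A_i})\le F(b_1|_B)+\epsilon$, as required.

Lemma~\ref{lem:removal} now gives $\theta(X)\le0$ for every choice of $\xi^*$. Together with~\eqref{eq:coset}, this means that
\[
P_n\xi=P_n\pi(b_1)P_n\xi=P_n\pi(b_i)P_n\xi\qquad(i\ge1).
\]
Let $\zeta$ be a weak cluster point of the sequence $(\pi(b_i)P_n\xi)_i$. Then $P_n\xi=P_n\zeta$.

Suppose that all values of $f\in S(\phi,G)$ fix all but finitely many basis vectors. For large $i$ we have $b_i^{-1}fb_i\in S(\phi,H_n)$, so $\pi(f)$ fixes $\pi(b_i)P_n\xi$. Hence $\pi(f)\zeta=\zeta$. Such $f$ are dense in $S(\phi,G)$, so $\zeta$ is invariant. Therefore $P_n\xi=P_n\zeta=\zeta$ is invariant.
\end{proof}

\begin{cor}\label{cor:unitary}
A submeasure $\phi$ is pathological if and only if all representations of $L^0(\phi,\U(\ell^2))$ on reflexive spaces are trivial.
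\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:reflexive}. If $\phi$ is not pathological, then this group has a non-trivial unitary representation by~\cite[Corollary~5.14]{SS}.
\end{proof}

\begin{cor}\label{cor:maharam}
For an exhaustive submeasure $\phi$, the following are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is equivalent to a measure.
\item[(ii)] $L^0(\phi,\Z_2)$ embeds into $\Iso(E)$ for a Banach--Saks space $E$.
\item[(iii)] $L^0(\phi,\Sym(\N))$ embeds into $\Iso(E)$ for a reflexive space $E$.
\end{itemize}
\end{cor}

\begin{proof}
We may assume that $\phi\ne0$. Under~(i), both groups embed into unitary groups by~\cite[Lemma~5.13(iii) and Remark~5.11]{SS}.

Assume~(ii) or~(iii). Pass to the metric completion of $\A$ modulo null sets. This does not change the $L^0$ groups. The algebra is now complete and has the countable chain condition, and $\phi$ is strictly positive, exhaustive, and tends to zero along sequences decreasing to $0$; see~\cite[\S393]{Fre}. Every measure below $\phi$ is thus countably additive.

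Call a non-zero element $A$ \emph{good} if some measure $\mu\le\phi$ is positive on all non-zero elements below $A$. Take a maximal disjoint family of good elements. It is countable, say $A_1,A_2,\dots$, with witnesses $\mu_1,\mu_2,\dots$. Let $B$ be the complement of its supremum. The restriction of $\phi$ to $B$ is pathological, since the support of a non-zero measure below it would be a further good element. By Theorem~\ref{thm:exhaustive} or Theorem~\ref{thm:reflexive}, the given embedding is trivial on $\Gamma(B)$. So $B=0$.

Consequently, $\mu=\sum_n2^{-n}\mu_n$ is a strictly positive, countably additive measure with $\mu\le\phi$. If $\mu(C_n)\le2^{-n}$ for all $n$, then the elements $\bigvee_{m\ge n}C_m$ decrease to $0$, and so $\phi(C_n)\to0$. Thus $\phi$ is equivalent to $\mu$. Restricting $\mu$ to the original algebra gives~(i).
\end{proof}

\appendix

\section{Pathological submeasures}\label{app:KR}

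The following is the concentrator argument of Kalton and Roberts~\cite{KR}, with a coloring added.

\begin{lem}\label{lem:KR}
Let $\phi$ be pathological, let $N\ge1$ and $\epsilon>0$, and let the members of $\A$ be colored with finitely many colors. There are disjoint $D_1,D_2,D_3\in\A$ with $\phi(X\setminus(D_1\cup D_2\cup D_3))\le\epsilon$ such that each $D_l$ occurs in an $N$-tuple of pairwise disjoint sets of one color.
\end{lem}

\begin{proof}
Let $r$ be the number of colors, and put $M=rN$ and $\delta=1/(20M^2)$. Apply Fact~\ref{fact:cover} with $\min\{\epsilon,\delta\}$ and repeat each set $M$ times. We get sets $C_i$, for $i\in[Mp]$, with $\phi(C_i)\le\epsilon$, such that each point lies outside $C_i$ for at most $\delta Mp$ indices $i$.

Choose a map $v\colon[Mp]\times[3]\to[p]$ uniformly at random. For $1\le k\le\delta Mp$, the probability that some $k$-element set $I\subseteq[Mp]$ has $|v(I\times[3])|<k$ is at most
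\[
\binom{Mp}{k}\binom pk\Big(\frac kp\Big)^{3k}\le\Big(\frac{9Mk}{p}\Big)^k\le\Big(\frac9{20}\Big)^k.
\]
These bounds sum to less than $1$. By Hall's marriage theorem, we can therefore fix $v$ so that every $I\subseteq[Mp]$ with $|I|\le\delta Mp$ admits a map $\lambda_I\colon I\to[3]$ for which $i\mapsto v(i,\lambda_I(i))$ is injective.

For $x\in X$, let $I(x)=\{i\mid x\notin C_i\}$, and define
\[
D_{i,l}=\{x\in X\setminus C_i \mid \lambda_{I(x)}(i)=l\}\in\A.
\]
For each $i$, the sets $D_{i,1},D_{i,2},D_{i,3}$ partition $X\setminus C_i$. Moreover, $D_{i,l}$ and $D_{i',l'}$ are disjoint whenever $(i,l)\ne(i',l')$ and $v(i,l)=v(i',l')$.

Sort the pairs $(i,l)$ into at most $rp$ classes, according to the value $v(i,l)$ and the color of $D_{i,l}$. The classes with fewer than $N$ members contain fewer than $rpN=Mp$ pairs altogether. So, for some $i$, all three pairs $(i,l)$ lie in classes with at least $N$ members. Take $D_l=D_{i,l}$.
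\end{proof}

\begin{cor}[cf.~\cite{KR}]\label{cor:KR}
Let $\phi$ be pathological. For all $B\in\A$ and $N\ge1$, there are pairwise disjoint $A_1,\dots,A_N\subseteq B$ in $\A$ with $\phi(A_i)\ge\phi(B)/4$.
\end{cor}

\begin{proof}
We may assume that $B=X$ and $\phi(X)>0$. Color each set $A$ according to whether $\phi(A)\ge\phi(X)/4$, and apply Lemma~\ref{lem:KR} with $\epsilon=\phi(X)/4$. By subadditivity, $\phi(D_l)\ge\phi(X)/4$ for some $l$.
\end{proof}

\end{document}
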